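# A Short Proof that Joint Uplink Base Station Association and Beamforming Is Polynomial Time Solvable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joint base station (BS) association, power control and receive beamforming under max-min fairness is a mixed integer nonlinear program. Liu, Sun, Luo and Li proved that it is nevertheless polynomial time solvable for uplink SISO and SIMO networks. We give a shorter proof that treats both cases at once. Instead of maximizing the smallest SINR, we minimize the largest one while some user transmits at full power. For each choice of that user this problem is quasiconvex, and after a small perturbation every near-minimizer nearly equalizes the SINRs. The proof needs no QoS subproblem, binary search, fixed point or semidefinite program. Separately, we prove the geometric convergence of the normalized fixed point (NFP) algorithm directly, and show that this algorithm can take exponential time.

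## I. Introduction

In a heterogeneous cellular network, the strongest BS is not always the best one for a user to join. The association should therefore be designed together with the powers and the receivers. For prescribed quality of service (QoS) targets in the uplink, this can be done by the fixed point iterations of Yates and Huang [2] and Hanly [3], which were extended to antenna arrays in [4].

Under max-min fairness the downlink problem is NP-hard [5]. The uplink SIMO problem with a fixed association is polynomial time solvable [6]. Liu, Sun, Luo and Li [1, Theorems 1 and 3] proved that it remains so when the association is also optimized.

Their proof runs a binary search over QoS subproblems. For each subproblem it shows that a nonlinear system has a unique solution and that the optimum satisfies this system. It then reverses the QoS inequalities and proves that the reversed problem has the same optimum whenever the original is feasible. Finally, it rewrites the reversed problem as a semidefinite program (SDP) and decides feasibility by an exact equality test on the SDP solution. The argument draws on a monotonicity lemma from [6].

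This paper replaces that chain by one change of objective. A user's best signal to interference plus noise ratio (SINR) is a *maximum* over BSs and beamformers. If we also take the *maximum* over users, all choices merge into a single maximum of linear-fractional functions of the powers, which cutting planes can minimize. The contributions are as follows.

1. We prove polynomial time solvability for SISO and SIMO networks by two short lemmas. The only outside result is the ellipsoid method, which takes the place of the linear and semidefinite programming algorithms in [1]. The proof is in the bit model and allows arbitrary channels.
2. Independently of that proof, we derive the geometric convergence of the NFP algorithm [1, Theorems 2 and 4] without citing concave Perron–Frobenius theory. A two-user example shows that NFP is not a polynomial time algorithm, which answers a question in [1].

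Several ingredients are known. The functions $T_k$ below and the convexity of the reversed inequalities appear in [1]; concave interference functions in general were studied by Boche and Schubert [7]. Lemma 1 is a Collatz–Wielandt bound [8], proved by the scaling argument also used in [1] and [9]. Such bounds were used to optimize spectral radii in [10], [11]. Sum-power precoding was treated as a generalized eigenvalue problem in [12], and power constraints were handled one at a time in [13]. Perturbing a nonnegative system to a positive one is a classical device. What we add is the reduction of the joint problem to the min-max problem, together with Lemma 2, which turns the stopping guarantee of the ellipsoid method directly into a solution.

Section II sets up the model, Section III contains the proofs, and Section IV concludes.

## II. System Overview

There are $K$ single-antenna users and $N$ BSs. BS $n$ has $M_n\ge1$ antennas and noise power $\sigma_n^2>0$. The SISO case is $M_n=1$ for all $n$. The channel from user $k$ to BS $n$ is $h_{nk}\in\mathbb C^{M_n}$. User $k$ has budget $\bar p_k>0$ and transmits with power $\bar p_kp_k$, where $p_k\in[0,1]$. We assume that every user has a nonzero channel, since otherwise the optimal value is $0$. Vector inequalities are coordinatewise, and $\|\cdot\|$ is the maximum norm.

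If user $k$ is decoded at BS $n$ with a beamformer $u$ such that $u^Hh_{nk}\ne0$, its SINR is $p_k/L_k^{n,u}(p)$, where

$$
L_k^{n,u}(p)=\frac{u^HQ_{nk}(p)\,u}{\bar p_k\,|u^Hh_{nk}|^2},\qquad
Q_{nk}(p)=\sigma_n^2I+\sum_{j\ne k}\bar p_jp_j\,h_{nj}h_{nj}^H .
$$

The scale of $u$ does not matter, so we do not normalize it. The choice of $(n,u)$ for user $k$ affects no other user. The joint problem is therefore

$$
\text{(P)}:\qquad \gamma^*=\max_{p\in[0,1]^K}\ \min_k\frac{p_k}{T_k(p)},\qquad
T_k(p)=\min_{n,u}L_k^{n,u}(p).
$$

By Cauchy–Schwarz, the best beamformer at BS $n$ is $u=Q_{nk}(p)^{-1}h_{nk}$. Thus $T_k$ is continuous on $\mathbb R_+^K$, and $T_k(p)$ and a minimizing pair $(n,u)$ are found by solving at most $N$ linear systems.

Each $L_k^{n,u}$ is affine in $p$, with nonnegative coefficients and a positive constant term. Hence $T=(T_1,\dots,T_K)$ satisfies

$$
0\le p\le\tau q,\quad \tau\ge1\quad\Longrightarrow\quad T(p)\le\tau\,T(q). \tag{1}
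$$

In particular, $T$ is monotone. With $\alpha=\min_kT_k(0)$ and $\beta=\max_kT_k(\mathbf 1)$, we have $0<\alpha\le T_k\le\beta$ on $[0,1]^K$.

The input is rational: it consists of the budgets, the noise powers, and the real and imaginary parts of the channels. Since $\gamma^*$ is in general irrational, solving (P) means reaching any accuracy $\varepsilon$ in time polynomial in the input length and $\log(1/\varepsilon)$. This is also the sense in which the binary search of [1] solves it.

## III. Joint BS Association and Beamforming for Uplink SISO and SIMO Networks

### A. Polynomial Time Solvability

**Theorem 1.** *Problem (P) is polynomial time solvable. That is, for every $\varepsilon\in(0,1)$ one can compute an association, beamformers and feasible powers with minimum SINR at least $(1-\varepsilon)\gamma^*$, in time polynomial in the input length and $\log(1/\varepsilon)$.*

*Proof of Theorem 1.* It suffices to reach $(1-2\varepsilon)\gamma^*$ when $\varepsilon$ is a power of $1/2$. The case $K=1$ is solved by $p=1$, so let $K\ge2$. We begin with an upper bound on $\gamma^*$.

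**Lemma 1.** *If $p\ge0$ and $\|p\|=1$, then $\gamma^*\le\max_k p_k/T_k(p)$.*

*Proof.* Let $q$ be optimal for (P). Then $q>0$, since $\gamma^*>0$. Let $\tau=\max_jp_j/q_j$, attained at $k$. We have $p\le\tau q$, and $\tau\ge1$ because $\|p\|=1\ge\|q\|$. By (1), $p_k/T_k(p)\ge q_k/T_k(q)\ge\gamma^*$. $\square$

So we need only find $p$ with $\|p\|=1$ whose SINRs are nearly equal. To do this, we let every user interfere faintly with every user and minimize the largest SINR. Put

$$
\eta=\frac{\varepsilon\alpha}{K},\qquad \delta=\frac{\varepsilon\alpha}{2\beta},\qquad r=\frac{\delta^2}{K},
$$

and define, for $x\ge0$,

$$
D_k(x)=T_k(x)+\eta\sum_i x_i,\qquad F(x)=\max_k\frac{x_k}{D_k(x)}.
$$

We minimize $F$ over the $K$ boxes $X_\ell=\{x\in[0,2]^K: x_\ell\ge1\}$.

For $x\in X_\ell$, let $k$ attain $F(x)$, let $L=L_k^{n,u}$ attain $T_k(x)$, and set

$$
H(x)=\Big\{y\in\mathbb R^K:\ y_k\le F(x)\Big(L(y)+\eta\sum_iy_i\Big)\Big\}.
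$$

The inequality is tight at $y=x$ and strict at $y=0$, so $H(x)$ is a half-space with $x$ on its boundary. Since $T_k\le L$ on $\mathbb R_+^K$, this half-space contains every $y\ge0$ with $F(y)\le F(x)$.

We use the central-cut ellipsoid method [14, Theorem 3.2.1] in its cutting-plane form.

> Let $r\in(0,1)$ be rational. Suppose an oracle answers each query $x\in\mathbb Q^K$ with a rational closed half-space having $x$ on its boundary. The method stops in oracle-polynomial time, with the number and bit lengths of its queries polynomial in $K$ and the bit length of $r$. When it stops, the set of points of $[0,2]^K$ lying in all the returned half-spaces has volume less than $r^K$.

**Table I. Algorithm for (P)**

| Step | Operation |
|---|---|
| 1 | For each $\ell=1,\dots,K$, run the ellipsoid method. Answer a query $x\in X_\ell$ with $H(x)$. Answer a query $x\notin X_\ell$ with a coordinate half-space through $x$ that contains $X_\ell$. |
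| 2 | Among all queries answered with $H(x)$, let $\hat x$ have the least value of $F$. |
| 3 | Output $p=\hat x/\lVert\hat x\rVert$ and, for each user $k$, a pair $(n,u)$ attaining $T_k(p)$. |

The point $\hat x$ exists, since otherwise a whole box $X_\ell$, of volume at least $1$, would survive its run. The numbers $\eta$ and $r$ have polynomial bit length, and each answer needs at most $KN$ rational linear systems. So the algorithm runs in polynomial time.

Let $s=F(p)$. The map $D=(D_1,\dots,D_K)$ also satisfies (1), and $\|\hat x\|\ge1$, so $s\le F(\hat x)$. A cube in $X_\ell$ on which $F\le s$ would therefore lie in every half-space of run $\ell$. Consequently,

$$
\text{no box }X_\ell\text{ contains a cube of side }r\text{ on which }F\le s. \tag{2}
$$

This forces the SINRs to be nearly equal, because raising the power of a lagging user would lower all the leading ratios.

**Lemma 2.** *For every $j$, we have $p_j\ge(1-\varepsilon)\,s\,D_j(p)$.*

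*Proof.* Choose $\ell$ with $p_\ell=1$. Then $s\ge1/D_\ell(p)\ge1/(2\beta)$, which gives $\delta\le\varepsilon s\alpha$ and $r\le s\eta\delta$.

Suppose the claim fails for $j$. Then $p_j+\delta\le sD_j(p)$, so $q=p+\delta e_j$ satisfies $q\le sD(p)$. Every $y$ in the cube $q+[0,r]^K$ has $y\ge p$ and $\sum_i y_i\ge\sum_i p_i+\delta$. Hence, for every $k$,

$$
sD_k(y)\ \ge\ sD_k(p)+s\eta\delta\ \ge\ q_k+r\ \ge\ y_k .
$$

So $F\le s$ on this cube. The cube lies in $X_\ell$ because $\delta+r\le1$, contradicting (2). $\square$

To finish, note that $T(p)\le D(p)\le(1+\varepsilon)T(p)$, since $\eta\sum_ip_i\le\varepsilon\alpha$. Lemma 2 and the definition of $s$ now give

$$
(1-\varepsilon)s\ \le\ \frac{p_k}{T_k(p)}\ \le\ (1+\varepsilon)s\qquad\text{for every }k.
$$

By Lemma 1, $\gamma^*\le(1+\varepsilon)s$. Every user therefore has SINR at least $\frac{1-\varepsilon}{1+\varepsilon}\gamma^*\ge(1-2\varepsilon)\gamma^*$. $\blacksquare$

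*Remark 1.* The perturbation is needed. If two users do not interfere at all and $\eta=0$, then switching off the stronger user minimizes the largest SINR, but makes the smallest one zero.

### B. The Normalized Fixed Point Algorithm

This subsection is not needed for Theorem 1. In our units, the NFP algorithm of [1] starts from any $p(0)>0$ and iterates

$$
p(t+1)=\Phi(p(t)),\qquad \Phi(p)=T(p)/\|T(p)\|.
$$

The convergence proof below specializes the contraction argument in Hilbert's projective metric that underlies Krause's theory [15].

**Theorem 2.** *Let $\kappa=1-\min_kT_k(0)/T_k(\mathbf 1)\in[0,1)$. The NFP iterates converge to an optimal power vector $p^*$, and*

$$
\|p(t)-p^*\|\le(\beta/\alpha)^2\kappa^{t-2}\qquad(t\ge2).
$$

*If each $T_k$ is strictly increasing in every $p_j$ with $j\ne k$, a property that [1] obtains from generic channels, then $p^*$ is the only optimal power vector.*

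*Proof of Theorem 2.* Let $q\in[0,1]^K$ and $0\le p\le\tau q$ with $\tau\ge1$. If $L$ attains $T_k(q)$, then $L(0)\ge T_k(0)\ge(1-\kappa)T_k(q)$. Thus

$$
T_k(p)\le L(\tau q)=\tau T_k(q)-(\tau-1)L(0)\le\big(1+\kappa(\tau-1)\big)T_k(q). \tag{3}
$$

For positive $p,q$ of norm $1$, put $\tau=\max_kp_k/q_k\ge1$, $\tau'=\max_kq_k/p_k\ge1$ and $d(p,q)=\tau\tau'-1$. Then $\|p-q\|\le d(p,q)$. The product $\tau\tau'$ is unchanged when either vector is rescaled, so applying (3) in both directions gives

$$
d(\Phi(p),\Phi(q))\le\big(1+\kappa(\tau-1)\big)\big(1+\kappa(\tau'-1)\big)-1\le\kappa\,d(p,q).
$$

For $t\ge2$ the entries of $p(t)$ lie in $[\alpha/\beta,1]$, so any two such iterates have $d\le(\beta/\alpha)^2$. It follows that $\|p(t')-p(t)\|\le(\beta/\alpha)^2\kappa^{t-2}$ for $t'\ge t\ge2$. The iterates thus converge at the stated rate, and by continuity their limit $p^*$ is a fixed point of $\Phi$. All SINRs at $p^*$ are equal, so $p^*$ is optimal by Lemma 1.

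For uniqueness, let $q$ be optimal and let $\tau=\max_jp_j^*/q_j$, attained at $k$. If $\tau>1$, then (3) gives $q_k/T_k(q)<p_k^*/T_k(p^*)=\gamma^*$, which is impossible. Hence $q\ge p^*$. Choose $\ell$ with $p_\ell^*=1$. Then $q_\ell=1$ and $T_\ell(q)\le1/\gamma^*=T_\ell(p^*)$, so strict monotonicity forces $q=p^*$. $\blacksquare$

*Remark 2.* NFP is not a polynomial time algorithm. Take one single-antenna BS, two users, unit channels and budgets, and $\sigma^2=2^{-m}$. Then $T(p)=(\sigma^2+p_2,\ \sigma^2+p_1)$ and $\gamma^*=1/(1+\sigma^2)$.

A power vector with entries $1$ and $z\le1$ has minimum SINR $z\gamma^*$. One iteration replaces $z$ by $(\sigma^2+z)/(\sigma^2+1)$, which divides the relative error $1-z$ by exactly $1+\sigma^2$. From any start with $z\le1/2$, the error after $t$ iterations is therefore at least $(1-t\sigma^2)/2$. Reaching error $1/4$ takes at least $2^{m-1}$ iterations, although the input has only $O(m)$ bits.

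## IV. Conclusions

Polynomial time solvability of the joint uplink problem follows from minimizing the largest SINR. Under this objective, the choices of BS and beamformer serve only to supply cutting planes, and the stopping guarantee of the ellipsoid method makes the SINRs nearly equal. The algorithm in Table I is meant as a complexity proof rather than a practical solver. NFP is fast in the experiments of [1] and always converges geometrically, but its worst-case running time is exponential.
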